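\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Embeddings between $\alpha$-modulation spaces]{A short proof of the
embedding theorem for $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the characterization, due to Guo, Fan, Wu and Zhao
and to Voigtlaender, of all embeddings between two $\alpha$-modulation spaces,
including the quasi-Banach range and the Besov endpoint. Poisson's formula
shows that, for every $0<p\leq\infty$, a band-limited function has the same
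$L^p$ size as the trigonometric polynomial whose coefficients are its unit
frequency pieces. The sharp estimates then follow from the scalar
Hausdorff--Young inequality. No interpolation of function spaces, duality or
characterization of Fourier multipliers is needed.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Many function spaces are built by cutting the frequency space into pieces,
measuring each piece of a function in $L^p$, and summing the results in a
weighted $\ell^q$ space. Unit cubes lead to Feichtinger's modulation spaces
\cite{Fei}, and dyadic shells lead to the Besov spaces \cite{Tri}. Within the
decomposition theory of \cite{FG}, Gr\"obner \cite{Gro} defined the
$\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$, for which a piece near the
frequency $\xi$ has diameter about $\langle\xi\rangle^\alpha$. The value
$\alpha=0$ gives the modulation spaces, and we write
$M^{s,1}_{p,q}=B^s_{p,q}$.

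The first embeddings between these spaces were found in \cite{Gro}. Modulation
and Besov spaces were compared by Toft \cite{Toft}, Sugimoto and Tomita
\cite{ST}, Wang and Huang \cite{WH}, and later Lu \cite{Lu}. For general
$\alpha_1,\alpha_2$, Toft and Wahlberg \cite{TW} gave sufficient conditions and
proved that some of them are sharp. Han and Wang settled the case in which the
two spaces have the same exponents. To state their result, put
\[
\E(p,q)=\Big\{0,\ 1-\frac1p-\frac1q,\ \frac1p-\frac1q\Big\}.
\]

\begin{proposition}[\textbf{\cite{HW}}]
Let $0<p,q\leq\infty$, $s_i\in\R$ and $\alpha_i\in[0,1]$. Then
$M^{s_1,\alpha_1}_{p,q}\subseteq M^{s_2,\alpha_2}_{p,q}$ exactly when
$s_2+n(\alpha_2-\alpha_1)\omega\leq s_1$ for every $\omega\in\E(p,q)$.
\end{proposition}

The general case was solved independently by Guo, Fan, Wu and Zhao
\cite{GFWZ} and by Voigtlaender \cite{Voi}. The purpose of this paper is to
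give a simpler proof of their theorem. We use none of the embedding results
just mentioned.

\begin{theorem}[\textbf{Characterization of the embeddings}]\label{main}
Let $0<p_i,q_i\leq\infty$, $s_i\in\R$ and $\alpha_i\in[0,1]$ for $i=1,2$. Set
$\alpha=\alpha_1\vee\alpha_2$, $\beta=\alpha_1\wedge\alpha_2$ and
\[
R=n\beta\Big(\frac1{p_1}-\frac1{p_2}\Big)+n(\alpha-\beta)\theta,
\qquad
\theta=\begin{cases}
\max\E(p_2,q_1),&\alpha_1\leq\alpha_2,\\
-\min\E(p_1,q_2),&\alpha_1>\alpha_2.
\end{cases}
\]
Then $M^{s_1,\alpha_1}_{p_1,q_1}\subseteq M^{s_2,\alpha_2}_{p_2,q_2}$ if and
only if $p_1\leq p_2$ and either
\begin{equation}\label{cond1}
q_1\leq q_2\quad\text{and}\quad s_2+R\leq s_1,
\end{equation}
or
\begin{equation}\label{cond2}
q_1>q_2\quad\text{and}\quad
s_2+R+n(1-\alpha)\Big(\frac1{q_2}-\frac1{q_1}\Big)<s_1.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.2]{GFWZ}: the three elements of $\E$ give, in order,
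the three brackets whose maximum is called
$R(\mathbf p,\mathbf q;\alpha_1,\alpha_2)$ there. As usual, an embedding is a
continuous inclusion. By the closed graph theorem, this is the same as an
inclusion of sets.
\end{remark}

The proof in \cite{Voi} is an application of a general theory of embeddings
between decomposition spaces, which occupies a memoir. The proof in \cite{GFWZ}
first characterizes the Fourier multipliers between two $\alpha$-modulation
spaces. It then estimates local operators on six regions of exponents, by
complex interpolation of quasi-Banach spaces from thirteen families of endpoint
estimates. We replace these steps by two observations.

First, the finer covering can be replaced by a lattice inside each block of the
coarser one. After rescaling a block, one of the two spaces becomes $L^p$ and
the other becomes the classical modulation space $M_{p,q}$. The central parts
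of the blocks can be prescribed independently, so no multiplier theorem or
disjointization argument is required. The Besov endpoint is included.

Second, if $\Box_lh$, $l\in\Z^n$, are the unit frequency pieces of a
band-limited function $h$, then
\[
\|h\|_{L^p(\R^n)}\sim
\Big\|\sum_l\Box_lh(x)\,e^{-2\pi il\cdot t}\Big\|_{L^p(\R^n\times\T^n)}
\qquad\text{for all }0<p\leq\infty .
\]
The proof takes a few lines and is the same for every $p$. For fixed $x$ the
right side involves only a scalar trigonometric polynomial. Comparing this
polynomial with its coefficients gives one two-sided estimate. Its upper half
handles $\alpha_1\leq\alpha_2$, and its lower half handles
$\alpha_1>\alpha_2$.

Several ingredients come from earlier work. The plan of passing from blocks to
a pointwise multiplier of sequence spaces is that of \cite{GFWZ}, and
Proposition \ref{blocks} is a rescaled lattice version of
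\cite[Proposition 3.1]{GFWZ}. Lemma \ref{change} is the usual independence of
the covering \cite{FG,BN}. The periodization in Lemma \ref{transfer} is familiar
from the Littlewood--Paley theory of congruent cubes; see \cite{Cor,RdF}. The
inequalities of Lemma \ref{local} are known in substance \cite{Toft,WH}, and the
three test functions are the standard ones \cite{WH,HW,GFWZ}. Our contribution
is the shorter route through the two observations above.

Section 2 contains the definitions and the textbook inequalities that we use.
Section 3 describes both spaces in terms of the same rescaled blocks. Section 4
gives the sharp estimates for one block, and Section 5 proves Theorem
\ref{main}.

\section{PRELIMINARIES}

We write $a\vee b$ and $a\wedge b$ for the maximum and the minimum,
$a_+=a\vee0$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The constants in
$\lesssim$, $\sim$ and $O(\cdot)$ may depend on $n$, on the parameters of the
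spaces and on fixed cut-off functions. The torus $\T^n$ is identified with
$[-\frac12,\frac12)^n$. We use
$\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$ and
$m(D)f=\mathscr F^{-1}(m\widehat f\,)$. The \emph{spectrum} of
$f\in\mathscr S'(\R^n)$ is $\supp\widehat f$. If it is compact, then $f$ is
smooth and all its derivatives have polynomial growth.

For $\alpha\in[0,1)$ and $k\in\Z^n$, put
\[
w_k=\langle k\rangle^{\frac1{1-\alpha}},\qquad \xi_k=w_k^\alpha k .
\]
Let $\{\eta_k^\alpha\}$ be smooth functions such that, for some constants $C_0$
and $C_\gamma$,
\begin{equation}\label{eta}
\sum_k\eta_k^\alpha=1,\qquad
\supp\eta_k^\alpha\subset B(\xi_k,C_0w_k^\alpha),\qquad
|\partial^\gamma\eta_k^\alpha|\leq C_\gamma w_k^{-\alpha|\gamma|}
\end{equation}
for all multi-indices $\gamma$; see \cite{BN,HW}. It is customary to require
also a lower bound for $|\eta_k^\alpha|$ near $\xi_k$. This makes no
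difference, since we show in Section 3 that every choice satisfying \eqref{eta}
gives the same spaces.

For $\alpha=1$, the index $k$ runs over $0,1,2,\dots$, and we put $w_k=2^k$ and
$\xi_k=(2^k,0,\dots,0)$. Take $\varphi\in C_c^\infty(B(0,\frac32))$ equal to
$1$ on $B(0,\frac43)$, and set $\eta_0^1=\varphi$ and
$\eta_k^1=\varphi(2^{-k}\cdot)-\varphi(2^{1-k}\cdot)$ for $k\geq1$. Then
\eqref{eta} holds again.

In both cases, let $\Box_k^\alpha=\eta_k^\alpha(D)$. For $0<p,q\leq\infty$ and
$s\in\R$, the space $M^{s,\alpha}_{p,q}$ consists of those $f\in\mathscr S'$
for which
\[
\|f\|_{M^{s,\alpha}_{p,q}}
=\big\|\{w_k^s\,\|\Box_k^\alpha f\|_{L^p}\}_k\big\|_{\ell^q}<\infty .
\]

We also fix $\sigma\in C_c^\infty((-\frac34,\frac34)^n)$ with
$\sum_{l\in\Z^n}\sigma(\cdot-l)=1$, and write
\[
\phi=\mathscr F^{-1}\sigma,\qquad \Box_l=\sigma(D-l),\qquad
\|h\|_{M_{p,q}}=\big\|\{\|\Box_lh\|_{L^p}\}_{l\in\Z^n}\big\|_{\ell^q}.
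\]
On $B(l,\frac14)$, the function $\sigma(\cdot-l)$ equals $1$ and all other
integer translates of $\sigma$ vanish. Finally, we fix a Schwartz function $g$
such that $\widehat g$ is supported in $B(0,\frac18)$ and equals $1$ on
$B(0,\frac1{16})$.

Apart from Poisson's formula and the inequalities of H\"older and Minkowski, we
need only the next two classical results.

\begin{lemma}[\textbf{Band-limited functions, \cite[Sections 1.3--1.5]{Tri}}]
\label{band}
Let $0<p\leq\infty$, and let $h\in\mathscr S'\cap L^p$ have spectrum in a ball
of radius $Ar$.
\begin{enumerate}
\item[(i)] If $p\leq\tilde p\leq\infty$, then
$\|h\|_{L^{\tilde p}}\lesssim r^{n(1/p-1/\tilde p)}\|h\|_{L^p}$.
\item[(ii)] If $m$ is smooth and $|\partial^\gamma m|\leq C_\gamma r^{-|\gamma|}$
for all $\gamma$, then $\|m(D)h\|_{L^p}\lesssim\|h\|_{L^p}$.
\end{enumerate}
The constants depend only on $n,p,\tilde p,A$ and the $C_\gamma$.
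\end{lemma}

\begin{lemma}[\textbf{Hausdorff--Young inequality}]
Let $P(t)=\sum_lc_le^{-2\pi il\cdot t}$ be a trigonometric polynomial on
$\T^n$. If $1\leq p\leq2$ and $1/p+1/p'=1$, then
$\|c\|_{\ell^{p'}}\leq\|P\|_{L^p}$ and $\|P\|_{L^{p'}}\leq\|c\|_{\ell^p}$.
\end{lemma}

\section{Rescaled blocks of $\alpha$-modulation spaces}

Let $\beta\in[0,1]$ and $A,w\geq1$. Call $E\subset\R^n$ a
\emph{$(\beta,A)$-cell of height $w$} if $\operatorname{diam}E\leq Aw^\beta$ and
$w/A\leq\langle\xi\rangle\leq Aw$ on $E$. A smooth partition of unity
$\{\psi_i\}$, together with heights $v_i\geq1$, is a \emph{$\beta$-partition} if
it has the following properties.
\begin{enumerate}
\item[(a)] For some $A$, each $\supp\psi_i$ is a $(\beta,A)$-cell of height
$v_i$. Moreover, $|\partial^\gamma\psi_i|\leq C_\gamma v_i^{-\beta|\gamma|}$.
\item[(b)] For every $A$, the number of supports that meet a $(\beta,A)$-cell is
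at most a constant depending on $A$.
\end{enumerate}

\begin{lemma}[\textbf{Change of partition}]\label{change}
For $0<p,q\leq\infty$ and $s\in\R$, all $\beta$-partitions give equivalent
quantities $\|\{v_i^s\|\psi_i(D)f\|_{L^p}\}_i\|_{\ell^q}$, $f\in\mathscr S'$.
\end{lemma}

\begin{proof}
Let $\{\psi'_j\}$ be a second $\beta$-partition, with heights $v'_j$. Write
$i\approx j$ when $\supp\psi_i$ meets $\supp\psi_j'$. Each index has $O(1)$
partners, and partners have comparable heights. Since
$\psi_i(D)f=\sum_{j\approx i}\psi_i(D)\psi'_j(D)f$, Lemma \ref{band}(ii) gives
\[
v_i^s\|\psi_i(D)f\|_{L^p}\lesssim
\max_{j\approx i}\,(v'_j)^s\|\psi'_j(D)f\|_{L^p}.
\]
Take $\ell^q$ quasi-norms, and then exchange the two partitions.
\end{proof}

\begin{lemma}\label{cores}
For $\alpha\in[0,1]$, the family $\{\eta_k^\alpha\}$ with heights $w_k$ is an
$\alpha$-partition. It can be chosen so that, for all $k$ and $l$,
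\begin{equation}\label{core}
\eta_l^\alpha=\delta_{kl}\quad\text{on }B(\xi_k,w_k^\alpha/4).
\end{equation}
\end{lemma}

\begin{proof}
For $\alpha=1$ both claims follow directly from the choice of $\varphi$. Let
$\alpha<1$. Property (a) follows from \eqref{eta}, because
$|\xi_k|=w_k^\alpha|k|$ and $w_k=w_k^\alpha\langle k\rangle$. In the identity
\[
2(\xi_k-\xi_l)\cdot(k-l)
=(w_k^\alpha+w_l^\alpha)|k-l|^2+(w_k^\alpha-w_l^\alpha)(|k|^2-|l|^2)
\]
the last term is nonnegative. Hence
\begin{equation}\label{sep}
|\xi_k-\xi_l|\geq\tfrac12(w_k^\alpha+w_l^\alpha)|k-l|.
\end{equation}
If the supports of $\eta_k^\alpha$ and $\eta_l^\alpha$ meet an
$(\alpha,A)$-cell of height $w$, then $w_k\sim w_l\sim w$ and
$|\xi_k-\xi_l|\lesssim w^\alpha$. So $|k-l|\lesssim1$, which proves (b).

By \eqref{sep}, the open balls $B(\xi_k,w_k^\alpha/2)$ are disjoint. Take
$\chi\in C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac14)$, put
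$\chi_k=\chi(w_k^{-\alpha}(\cdot-\xi_k))$, and replace $\eta_k^\alpha$ by
$\chi_k+(1-\sum_l\chi_l)\eta_k^\alpha$. The new family satisfies \eqref{core}.
It also satisfies \eqref{eta}, since $\supp\chi_l$ meets $\supp\eta_k^\alpha$
only if $w_l\sim w_k$.
\end{proof}

By Lemma \ref{change}, we may assume \eqref{core} from now on. Fix
$0\leq\beta\leq\alpha\leq1$. The symbols $k$, $w_k$, $\xi_k$ will always refer
to the larger parameter $\alpha$. Put
\[
r_k=w_k^\beta,\qquad L_k=w_k^{\alpha-\beta},\qquad
T_kf(x)=e^{-2\pi i\xi_k\cdot x/r_k}\,(\Box_k^\alpha f)(x/r_k).
\]
Thus $T_kf$ is the $k$th block of $f$, moved to the frequency origin and dilated
so that the finer scale $r_k$ becomes $1$. Its spectrum lies in $B(0,C_0L_k)$.

\begin{proposition}[\textbf{Common blocks}]\label{blocks}
For $0<p,q\leq\infty$, $s\in\R$ and $f\in\mathscr S'$,
\begin{align}
\|f\|_{M^{s,\alpha}_{p,q}}
&=\big\|\{w_k^{s-n\beta/p}\|T_kf\|_{L^p}\}_k\big\|_{\ell^q},\label{coarse}\\
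\|f\|_{M^{s,\beta}_{p,q}}
&\sim\big\|\{w_k^{s-n\beta/p}\|T_kf\|_{M_{p,q}}\}_k\big\|_{\ell^q}.\label{fine}
\end{align}
Moreover, let $h_k$ be Schwartz functions with spectrum in $B(0,L_k/4)$, only
finitely many of them nonzero. Then some $f\in\mathscr S$ satisfies $T_kf=h_k$
for all $k$.
\end{proposition}

\begin{proof}
Formula \eqref{coarse} is a change of variables. For \eqref{fine}, consider the
partition of unity
\[
\psi_{k,l}(\xi)=\eta_k^\alpha(\xi)\,\sigma\Big(\frac{\xi-\xi_k}{r_k}-l\Big),
\qquad l\in\Z^n,
\]
and give $\psi_{k,l}$ the height $w_k$. This is a $\beta$-partition. Indeed, (a)
holds because $w_k^{-\alpha}\leq w_k^{-\beta}$. A $(\beta,A)$-cell of height $w$
is also an $(\alpha,A)$-cell, so it meets $\supp\eta_k^\alpha$ for $O(1)$ values
of $k$. For each of these, $r_k\sim w^\beta$, so the cell meets
$\supp\psi_{k,l}$ for $O(1)$ values of $l$. This is (b). Since
\[
\|\psi_{k,l}(D)f\|_{L^p}=r_k^{-n/p}\|\Box_lT_kf\|_{L^p},
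\]
\eqref{fine} follows from Lemmas \ref{change} and \ref{cores}. For the last
claim, take $f(x)=\sum_ke^{2\pi i\xi_k\cdot x}h_k(r_kx)$ and use \eqref{core}.
\end{proof}

\section{Asymptotic estimates for one block}

It remains to compare $L^p$ with $M_{p,q}$ on a ball of frequencies. The
following lemma moves this question to the torus.

\begin{lemma}[\textbf{Transference}]\label{transfer}
Let $0<p\leq\infty$, let $h\in\mathscr S'\cap L^p$ have compact spectrum, and put
\[
H(x,t)=\sum_{l\in\Z^n}\Box_lh(x)\,e^{-2\pi il\cdot t}.
\]
Then $\|H\|_{L^p(\R^n\times\T^n)}\sim\|h\|_{L^p}$, with constants depending only
on $n$, $p$ and $\sigma$.
\end{lemma}

\begin{proof}
We have $\Box_lh(x)=\int e^{2\pi il\cdot y}\phi(y)h(x-y)\,dy$. Poisson's
formula, applied to the Schwartz function $y\mapsto\phi(y)h(x-y)$, therefore
gives
\[
H(x,t)=\sum_{m\in\Z^n}\phi(t+m)\,h(x-t-m).
\]
Let $\mu=p\wedge1$, so that $\|\cdot\|_{L^p}^\mu$ is subadditive. Separating the
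term $m=0$, we get
\[
\Big|\,\|H(\cdot,t)\|_{L^p}^\mu-|\phi(t)|^\mu\|h\|_{L^p}^\mu\Big|
\leq\varepsilon(t)\|h\|_{L^p}^\mu,
\qquad \varepsilon(t)=\sum_{m\neq0}|\phi(t+m)|^\mu .
\]
The function $\varepsilon$ is continuous and bounded. Also, for $m\in\Z^n$,
\[
\phi(m)=\int_{\T^n}\sum_l\sigma(\xi-l)\,e^{2\pi im\cdot\xi}\,d\xi=\delta_{m0},
\]
so $\phi(0)=1$ and $\varepsilon(0)=0$. Hence
$\|H(\cdot,t)\|_{L^p}\lesssim\|h\|_{L^p}$ for all $t$, and the reverse
inequality holds for $t$ in a fixed neighborhood of $0$. Now take the $L^p$
quasi-norm in $t$.
\end{proof}

\begin{lemma}[\textbf{Two-sided estimate}]\label{local}
Let $0<p,q\leq\infty$ and $L\geq1$. If $h\in\mathscr S'$ has spectrum in
$B(0,C_0L)$, then
\[
L^{n\min\E(p,q)}\|h\|_{M_{p,q}}\lesssim\|h\|_{L^p}
\lesssim L^{n\max\E(p,q)}\|h\|_{M_{p,q}} .
\]
\end{lemma}

\begin{proof}
At most $N$ of the pieces $\Box_lh$ are nonzero, where $N\sim L^n$. We may
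assume that $h\in L^p$, since otherwise all three terms are infinite. Put
$u=p\wedge p'$, $v=p\vee p'$ and $\kappa=(1/p-1)_+$, with $p'=\infty$ when
$p\leq1$. Every trigonometric polynomial $P$ with at most $N$ nonzero
coefficients $c_l$ satisfies
\begin{equation}\label{scalar}
N^{-\kappa}\|c\|_{\ell^v}\leq\|P\|_{L^p(\T^n)}\leq\|c\|_{\ell^u}.
\end{equation}
Indeed, Parseval's identity gives $\|P\|_{L^p}\leq\|c\|_{\ell^2}\leq\|c\|_{\ell^p}$
for $p\leq2$, and the reverse chain for $p\geq2$. The other half of
\eqref{scalar} is the Hausdorff--Young inequality when $p\geq1$. When $p<1$, it
follows from
\[
\|c\|_{\ell^\infty}\leq\|P\|_{L^1}
\leq\|P\|_{L^p}^p\,(N\|c\|_{\ell^\infty})^{1-p}.
\]

Apply \eqref{scalar} to $P=H(x,\cdot)$ and take the $L^p$ quasi-norm in $x$.
Since $u\leq p\leq v$, Minkowski's inequality and Lemma \ref{transfer} yield
\[
N^{-\kappa}\|h\|_{M_{p,v}}\lesssim\|h\|_{L^p}\lesssim\|h\|_{M_{p,u}} .
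\]
Finally, $\|c\|_{\ell^a}\leq N^{(1/a-1/b)_+}\|c\|_{\ell^b}$ for sequences with
at most $N$ nonzero terms. This lets us replace $u$ and $v$ by $q$, and the
resulting exponents are
\[
\Big(\frac1u-\frac1q\Big)_+=\max\E(p,q),\qquad
-\kappa-\Big(\frac1q-\frac1v\Big)_+=\min\E(p,q).\qedhere
\]
\end{proof}

Each element of $\E(p,q)$ is attained, whatever integrability exponent is used
in the modulation space.

\begin{lemma}[\textbf{Test functions}]\label{test}
Let $0<p,\tilde p,q\leq\infty$, $\omega\in\E(p,q)$ and $L\geq1$. There is a
Schwartz function $h\neq0$, with spectrum in $B(0,L/4)$, such that
\[
\|h\|_{L^p}\sim L^{n\omega}\|h\|_{M_{\tilde p,q}},
\]
with constants independent of $L$.
\end{lemma}

\begin{proof}
If $\omega=0$ or $L\leq32\sqrt n$, take $h=g$. So let $L>32\sqrt n$.

For $\omega=1-1/p-1/q$, take $h(x)=L^ng(Lx)$. Then
$\|h\|_{L^p}\sim L^{n(1-1/p)}$. With $\phi_l(x)=e^{2\pi il\cdot x}\phi(x)$ we
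have $\Box_lh=\widehat g(D/L)\phi_l$, so $\|\Box_lh\|_{L^{\tilde p}}\lesssim1$
by Lemma \ref{band}(ii) with $r=1$. Only $O(L^n)$ of these pieces are nonzero,
and $\Box_lh=\phi_l$ for $|l|\leq L/32$. Thus
$\|h\|_{M_{\tilde p,q}}\sim L^{n/q}$.

For $\omega=1/p-1/q$, let $\Lambda=\{l\in\Z^n:|l|\leq L/8\}$ and take
\[
h(x)=\sum_{l\in\Lambda}e^{2\pi il\cdot x}g(x-\nu l).
\]
The nonzero pieces $\Box_lh$ are exactly the summands. Hence
$\|h\|_{M_{\tilde p,q}}\sim L^{n/q}$ for every $\nu$. As $\nu\to\infty$, we have
$\|h\|_{L^p}\to(\#\Lambda)^{1/p}\|g\|_{L^p}$. This is clear for a compactly
supported function in place of $g$, and follows for $g$ by approximation in
$L^p$. So $\|h\|_{L^p}\sim L^{n/p}$ once $\nu$ is large.
\end{proof}

\section{The embeddings between $\alpha$-modulation spaces}

\noindent\textbf{Proof of Theorem \ref{main}.}
Write $M_i=M^{s_i,\alpha_i}_{p_i,q_i}$ and
\[
(X_1,X_2)=\begin{cases}
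(M_{p_1,q_1},\,L^{p_2}),&\alpha_1\leq\alpha_2,\\
(L^{p_1},\,M_{p_2,q_2}),&\alpha_1>\alpha_2.
\end{cases}
\]
Proposition \ref{blocks} says that
\begin{equation}\label{both}
\|f\|_{M_i}\sim
\big\|\{w_k^{s_i-n\beta/p_i}\|T_kf\|_{X_i}\}_k\big\|_{\ell^{q_i}},
\qquad i=1,2.
\end{equation}

For $0<\lambda\leq1$, choose $f$ with $T_0f=g(\lambda\,\cdot)$ and all other
blocks zero. Then $\|f\|_{M_i}\sim\lambda^{-n/p_i}$. Letting $\lambda\to0$ shows
that the embedding forces $p_1\leq p_2$, which we assume from now on.

Lemma \ref{band}(i), applied to each unit piece, gives
$\|h\|_{M_{p_2,q}}\lesssim\|h\|_{M_{p_1,q}}$ for every $q$. Combine this with
the upper estimate of Lemma \ref{local} at $(p_2,q_1)$ if
$\alpha_1\leq\alpha_2$, and with the lower estimate at $(p_1,q_2)$ if
$\alpha_1>\alpha_2$. In either case,
\begin{equation}\label{one}
\|h\|_{X_2}\lesssim L_k^{n\theta}\|h\|_{X_1}
\qquad\text{whenever }\supp\widehat h\subset B(0,C_0L_k).
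\end{equation}
Next, apply Lemma \ref{test} with $(p,\tilde p,q,\omega)=(p_2,p_1,q_1,\theta)$
in the first case and with $(p_1,p_2,q_2,-\theta)$ in the second. We obtain
Schwartz functions $h_k\neq0$ such that
\begin{equation}\label{sharp}
\|h_k\|_{X_2}\sim L_k^{n\theta}\|h_k\|_{X_1},\qquad
\supp\widehat{h_k}\subset B(0,L_k/4).
\end{equation}

Put $\tau=s_2+R-s_1$, so that
$w_k^{s_2-n\beta/p_2}L_k^{n\theta}=w_k^\tau\,w_k^{s_1-n\beta/p_1}$. We claim
that $M_1\subseteq M_2$ if and only if
\begin{equation}\label{seq}
\|\{w_k^\tau a_k\}\|_{\ell^{q_2}}\lesssim\|\{a_k\}\|_{\ell^{q_1}}
\qquad\text{for all sequences }a_k\geq0.
\end{equation}
Suppose that \eqref{seq} holds and $f\in M_1$. Take
$a_k=w_k^{s_1-n\beta/p_1}\|T_kf\|_{X_1}$. Then \eqref{both} and \eqref{one} give
$\|f\|_{M_2}\lesssim\|f\|_{M_1}$. Conversely, suppose that the embedding holds,
and let $\{a_k\}$ be finitely supported. Proposition \ref{blocks} provides $f$
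with
\[
T_kf=a_k\,w_k^{n\beta/p_1-s_1}\,\frac{h_k}{\|h_k\|_{X_1}}\qquad\text{for all }k.
\]
By \eqref{both} and \eqref{sharp}, the inequality
$\|f\|_{M_2}\lesssim\|f\|_{M_1}$ is \eqref{seq} for this sequence. General
sequences follow by monotone convergence. This proves the claim.

If $q_1\leq q_2$, then \eqref{seq} holds exactly when $\{w_k^\tau\}$ is bounded,
that is, when $\tau\leq0$. This is \eqref{cond1}.

If $q_1>q_2$, let $1/\rho=1/q_2-1/q_1$. Then \eqref{seq} holds exactly when
$\sum_kw_k^{\tau\rho}<\infty$. One direction is H\"older's inequality, and for
the other we take $a_k=w_k^{\tau\rho/q_1}$ on finite sets. The series is
$\sum_{k\in\Z^n}\langle k\rangle^{\tau\rho/(1-\alpha)}$ if $\alpha<1$, and
$\sum_{k\geq0}2^{k\tau\rho}$ if $\alpha=1$. In both cases it converges exactly
when $\tau\rho<-n(1-\alpha)$. This is \eqref{cond2}. \qed

\begin{remark}
The Hausdorff--Young inequality is a natural input, because the theorem implies
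it up to a constant. For $p\geq2$, the theorem gives
$M_{p,p'}\subseteq B^0_{p,p'}$. Test this on $e^{2\pi i2^jx_1}g(x)P(x)$, where
$P$ is a trigonometric polynomial with coefficients $c_l$ and $j$ is large. We
get $\|gP\|_{L^p}\lesssim\|c\|_{\ell^{p'}}$. For $h=gP$ we have
$H(x,t)=g(x)P(x-t)$, so Lemma \ref{transfer} turns this into
$\|P\|_{L^p(\T^n)}\lesssim\|c\|_{\ell^{p'}}$.
\end{remark}

\end{document}
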